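\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{sublemm}[subsubsection]{Lemma}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}

\def\t{\otimes}
\def\fdr{\rightarrow}
\def\PP{\mathsf P}
\def\LL{\mathsf L}
\def\Lie{\mathsf{Lie}}
\def\Ass{\mathsf{Ass}}
\def\Com{\mathsf{Com}}
\def\KK{\mathbb K}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\FF{\mathcal F}
\def\SS{\mathcal S}
\def\WW{\mathcal W}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\uu{\mathfrak u}
\def\GG{G\Gamma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\gr}{gr}

\title[$\Gamma$-homology of symplectic derivations]{Gamma-homology of symplectic derivations: Kontsevich's theorem over the integers}
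\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, a theorem of Kontsevich identifies the stable homology of Lie algebras of symplectic derivations with graph homology. We prove this theorem over every commutative ring and for every cyclic operad. To do so, we replace Lie algebra homology by Gamma-homology, and we form the Lie algebra with homotopy orbits. For the Lie and associative operads, we obtain the homology of $\Out(F_n)$ and of mapping class groups with coefficients in their dualizing modules. With coefficients in the standard representation, we obtain the integral cohomology, torsion included, of the mapping class groups of all oriented surfaces with one boundary component and any number of punctures.
\end{abstract}

\maketitle

Kontsevich associated in \cite{K1,K2} a Lie algebra of symplectic derivations to each of the operads $\Com$, $\Ass$ and $\Lie$. He showed that its stable homology in characteristic $0$ is freely generated by the homology of a complex of connected graphs. This complex computes the rational cohomology of the groups $\Out(F_n)$ in the Lie case, and that of mapping class groups in the associative case. Conant and Vogtmann gave in \cite{CV} a full proof for all cyclic operads. There are also versions for Lie superalgebras (cf.\ Hamilton \cite{Ham}), for graphs with legs (cf.\ Conant, Kassabov and Vogtmann \cite{CKV}), and for all derivations of a free algebra (cf.\ Dotsenko \cite{Dot}). These results rest on the complete reducibility of tensor representations, and they say nothing about torsion. In characteristic $p$, the statement itself becomes false (see Section \ref{examples}).

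Lie algebras over a ring have a second homology theory, in which the symmetries of the bracket are resolved. It was used by Chataur, Rodr\'iguez and Scherer in \cite{CRS}. Hoffbeck studied it in \cite{Hof} under the name of $\Gamma$-homology, for algebras over any operad, extending the theory of Robinson and Whitehouse \cite{RW,Rob} for commutative algebras. It agrees with Chevalley--Eilenberg homology in characteristic $0$.

Our aim is to show that Kontsevich's theorem holds for $\Gamma$-homology over any commutative ring $\KK$.

Let $\PP$ be a cyclic operad and let $V_g$ be a symplectic module of rank $2g$. Kontsevich's Lie algebra is $\h_g(\PP)=\bigoplus_{k\geq2}(\PP((k))\t V_g^{\t k})_{\Sigma_k}$. Replacing orbits by homotopy orbits, we get a homotopy Lie algebra $\h^\Gamma_g(\PP)$. We prove in Theorem \ref{main} and Corollary \ref{stable} that its $\Gamma$-chains are given by
$$C^\Gamma(\h^\Gamma_\infty(\PP))\simeq\bigoplus_{r\geq0}\big(\GG(\PP)^{\t r}\big)_{h\Sigma_r},$$
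where $\GG(\PP)$ is the complex of connected graphs decorated by $\PP$, each graph being taken up to the homotopy action of its automorphisms. We also give a stable range for finite $g$, and a version with coefficients in any right $\PP$-module.

For $\PP=\Lie$ and $\PP=\Ass$, we identify $\GG(\PP)$ with the chains of $\Out(F_n)$ and of mapping class groups with coefficients in their dualizing modules (Theorem \ref{closed}). With coefficients in $V=V_\infty$, we obtain (Theorem \ref{bordered})
$$C^\Gamma(\h^\Gamma_\infty(\Ass);V)\simeq C^\Gamma(\h^\Gamma_\infty(\Ass))\t\bigoplus_{2\gamma+s\geq1}C^*(\Mod_{\gamma,1}^s;\KK)[4\gamma+2s-1].$$
Here $\Mod_{\gamma,1}^s$ is the mapping class group of a surface of genus $\gamma$ with one boundary component and $s$ punctures. Thus the whole integral cohomology of these groups occurs in the homology of a single homotopy Lie algebra. We also deduce that Kontsevich's original statement, about ordinary Lie algebras, holds in characteristic $p$ in degrees less than $p$ and weights less than $p-2$ (Corollary \ref{modp}).

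Two limits of these results should be noted. We do not compute the homology of the discrete Lie algebra $\h_\infty(\PP)$ outside this last range. For groups with torsion, such as $\Out(F_n)$, what we obtain differs from ordinary cohomology by Farrell cohomology, through a long exact sequence.

The classical proof discards the non-invariant part of the Chevalley--Eilenberg complex, and this part is not acyclic modulo $p$. The idea is to replace the projection onto invariants by the filtration of tensors by their traces, which exists over $\ZZ$. Each layer of this filtration is a complex of graphs with a fixed number of legs. As soon as there is a leg, the unit of the operad provides a contracting homotopy. This homotopy is not invariant under permutations of the legs, so it is of no use for orbits, but it shows that homotopy orbits vanish.

Several ingredients come from earlier work. Traceless tensors in arbitrary characteristic were studied by De Concini and Strickland \cite{DS}, and Lemma \ref{traces} is an integral multilinear form of a familiar complete intersection property (cf.\ \cite{SSW}). For Lie algebras of matrices in characteristic $0$, Hanlon \cite{Han} expressed the non-invariant part by bar complexes (see also \cite{Cor}). Section \ref{presheaves} uses the freeness of symmetric group actions that underlies the theory of twisted Lie algebras (cf.\ \cite{Sto}). Our resolution of symmetries by linear orders follows \cite{Rob} and \cite{Hof}. In Section 3, we adapt the forested graphs of \cite{CV}. Related integral results on the side of groups are Godin's graph complex \cite{God} and the description of the dualizing module of $\Out(F_n)$ by Wade and Wasserman \cite{WW}.

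\vspace{0.5cm}

In Section 1, we recall $\Gamma$-homology and we construct the homotopy Lie algebra $\h^\Gamma_g(\PP)$. In Section 2, we give an explicit complex for its $\Gamma$-homology, and we compare this complex with the graph complex. In Section 3, we treat the operads $\Lie$ and $\Ass$.

\vspace{0.5cm}
\textbf{Convention.}
The ground ring $\KK$ is any commutative ring. Complexes are graded homologically, $C[1]$ is the suspension of $C$, and $\mathcal D(\KK)$ is the derived $\infty$-category. The components of our operads and of their modules are non-negatively graded complexes of projective $\KK$-modules. We write $C_{hG}$ for homotopy orbits and we put $\Sym^h(C)=\bigoplus_{r\geq0}(C^{\t r})_{h\Sigma_r}$. We say that a complex with an action of a finite group $G$ is free if it is bounded below and its terms are induced from the trivial subgroup. For such a complex, the map $C_{hG}\fdr C_G$ is a quasi-isomorphism.

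\vspace{1cm}

\section{Homotopy Lie algebras and cyclic operads}
We fix here the definitions used in the paper. We refer to Getzler and Kapranov \cite{GK} for cyclic operads, to Fresse \cite{Fr} for Koszul duality over a ring, and to Lurie \cite{Lu} for $\infty$-categories.

\subsection{Recollections on $\Gamma$-homology of Lie algebras}\label{recoll}
Let $\mathcal D$ be a $\ZZ$-linear stable presentably symmetric monoidal $\infty$-category, with unit $\mathbf 1$. A homotopy Lie algebra in $\mathcal D$ is an algebra over the operad $\Lie$ in $\mathcal D$. The corresponding monad is $X\mapsto\bigoplus_r(\Lie(r)\t X^{\t r})_{h\Sigma_r}$. The derived indecomposables of such an algebra $\g$ are the realization of the simplicial bar construction $B_\bullet(\mathsf I,\Lie,\g)$. We put
$$C^\Gamma(\g)=\mathbf 1\oplus|B_\bullet(\mathsf I,\Lie,\g)|[1].$$
This construction commutes with every $\ZZ$-linear symmetric monoidal functor which preserves colimits.

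For $\mathcal D=\mathcal D(\KK)$, homotopy Lie algebras are modelled by algebras over a cofibrant replacement of $\Lie$ (cf.\ \cite{Hau}). Hence, by \cite[Section 2]{Hof},
$$H_{i+1}(C^\Gamma(\g))=H\Gamma^\Lie_i(\g,\KK)\qquad(i\geq0)$$
for a Lie algebra $\g$. Our indexing is that of Chevalley--Eilenberg homology.

If $E$ is a $\g$-module, then $C^\Gamma(\g\ltimes E)$ is graded by the number of factors $E$. We write $C^\Gamma(\g;E)[1]$ for the component with one factor $E$. The complex $C^\Gamma(\g;E)$ is the $\Gamma$-complex with coefficients, normalized so as to begin with the term $E$, like the Chevalley--Eilenberg complex.

\subsection{Aggregates}\label{aggregates}
An \emph{aggregate} $c$ consists of a finite set of vertices, coloured black or white, and of a finite set $H(c)=\coprod_vH_v$ of half-edges. We require $|H_v|\geq2$ for a black vertex and $|H_v|\geq1$ for a white vertex. In particular, the group $\Aut(c)$ acts faithfully on $H(c)$.

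A \emph{graph} on $c$ is a set $\sigma$ of disjoint unordered pairs of half-edges. These pairs are the edges, and the remaining half-edges are the legs. A \emph{forest} is a graph without cycles which has at most one white vertex in each component. Collapsing the components of a forest $f$ gives an aggregate $c/f$, whose half-edges are the legs of $f$. A vertex of $c/f$ is white when the corresponding component contains a white vertex.

Aggregates form a category $\FF$, in which a morphism $c\fdr c'$ is a forest $f$ on $c$ together with an isomorphism $c/f\cong c'$. This category is symmetric monoidal under disjoint union. The \emph{weight} of an aggregate with $j$ vertices is $|H(c)|-2j$. Morphisms preserve the weight and the number of white vertices.

Let $\PP$ be a cyclic operad, with components $\PP((S))$ for $|S|\geq2$, compositions $\circ_{ab}$, and unit $1\in\PP((2))$. Let $M$ be a right module over the underlying operad, with $M(0)=0$. The compositions of $\PP$ and its action on $M$ define a symmetric monoidal functor on $\FF$,
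$$\Phi(c)=\bigotimes_{v\text{ black}}\PP((H_v))\t\bigotimes_{v\text{ white}}M(H_v).$$
White vertices are only used for coefficients, and the reader may take $M=0$ at first.

\subsection{Presheaves on aggregates}\label{presheaves}
Let $\mathcal A$ be the category of functors from $\FF^{op}$ to abelian groups, and let $y_c=\ZZ[\FF(-,c)]$. The group $\Aut(c)$ acts freely on each set $\FF(c',c)$.

A morphism from $c$ to a disjoint union determines a decomposition of $c$. Hence the Day convolution of $\mathcal A$ is given by
$$(N\t N')(c)=\bigoplus_{c=c'\sqcup c''}N(c')\t N'(c''),$$
and the same formula gives the Day convolution of $\mathrm{Fun}(\FF^{op},\mathcal D(\ZZ))$. The two products agree on presheaves with values in free abelian groups. By the universal property of Day convolution (cf.\ \cite[Section 4.8.1]{Lu}), the functor
$$-\t^{\mathbb L}_\FF\Phi:\mathrm{Fun}(\FF^{op},\mathcal D(\ZZ))\fdr\mathcal D(\KK),\qquad y_c\mapsto\Phi(c),$$
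is symmetric monoidal and preserves colimits.

If $N(\emptyset)=0$, then $\Sigma_r$ permutes freely the summands of $N^{\t r}(c)$. So the symmetric powers of $N$ are also its homotopy symmetric powers. We get a similar statement for Lie algebra homology.

\begin{sublemm}\label{twisted}
Let $\uu$ be a Lie algebra in $\mathcal A$, with values in free abelian groups, such that $\uu(\emptyset)=0$. Then $C^\Gamma(\uu)$ is equivalent to the Chevalley--Eilenberg complex $\bigoplus_r(\uu[1]^{\t r})_{\Sigma_r}$.
\end{sublemm}

\begin{proof}
By freeness, the homotopy orbits in $B_\bullet(\mathsf I,\Lie,\uu)$ are ordinary orbits. The Chevalley--Eilenberg complex maps to the resulting bar complex. We filter both complexes by the number $r$ of factors $\uu$. This filtration is finite at each aggregate. On the $r$th layer, the map is obtained from the inclusion of the Koszul construction of $\Lie$ in its bar construction, by tensoring over $\Sigma_r$ with $\uu^{\t r}$. This inclusion is a quasi-isomorphism because $\Lie$ is Koszul over $\ZZ$ (cf.\ \cite{Fr}). We conclude by using the freeness of $\uu^{\t r}$ again.
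\end{proof}

\subsection{The homotopy Lie algebra of symplectic derivations}
Let $V_g=\ZZ^{2g}$, with its standard symplectic form $\omega$, and let $V_\infty=\bigcup_gV_g$. Kontsevich's bracket on $\h_g(\PP)=\bigoplus_{k\geq2}(\PP((k))\t V_g^{\t k})_{\Sigma_k}$ is
$$[x\t\underline v,\,x'\t\underline v']=\sum_{a,b}\omega(v_a,v'_b)\,(x\circ_{ab}x')\t(\underline v\smallsetminus v_a)\t(\underline v'\smallsetminus v'_b).$$
In the Jacobi sum, each tree with three vertices occurs twice, with opposite signs, so this is a Lie bracket over any ring. The same formula defines an action of $\h_g(\PP)$ on $M(V_g)=\bigoplus_k(M(k)\t V_g^{\t k})_{\Sigma_k}$.

We apply this formula to the universal cyclic operad and module, namely the presheaves $y_c$ where $c$ has one vertex. We get a Lie algebra in $\mathcal A$,
$$\uu_g=\bigoplus_{c\text{ with one vertex}}\big(V_g^{\t H(c)}\t y_c\big)_{\Aut(c)},$$
in which the white summands form an abelian ideal. Here and below, sums over aggregates are taken over isomorphism classes. We define a homotopy Lie algebra $\h^\Gamma_g(\PP)$ and a module $M^\Gamma(V_g)$ by
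$$\h^\Gamma_g(\PP)\ltimes M^\Gamma(V_g)=\uu_g\t^{\mathbb L}_\FF\Phi.$$
As $\Aut(c)$ acts freely on $y_c$, their underlying complexes are
$$\bigoplus_{k\geq2}\big(\PP((k))\t V_g^{\t k}\big)_{h\Sigma_k}\qquad\text{and}\qquad\bigoplus_{k\geq1}\big(M(k)\t V_g^{\t k}\big)_{h\Sigma_k}.$$
If $\PP$ is concentrated in degree $0$, then $H_0(\h^\Gamma_g(\PP))$ is the Lie algebra $\h_g(\PP)$, and there is no higher homology in characteristic $0$. For instance, $\h^\Gamma_g(\Ass)$ is the sum of the complexes $(\KK\t V_g^{\t k})_{hC_k}$, where $C_k$ is the cyclic group. This is the cyclic homology complex of the tensor algebra on $V_g$, in word length at least $2$.

\vspace{1cm}

\section{Gamma-homology and graph homology}
In this section, we attach a complex $R(Y)$ to any system $Y$ of groups with contraction maps. Tensors give the $\Gamma$-complex of $\h^\Gamma_g(\PP)$, and graphs give the graph complex. We then compare the two systems by a filtration.

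\subsection{A complex \`a la Robinson}\label{complex}
A \emph{skew system} $Y$ consists of free abelian groups $Y(c)$, natural with respect to isomorphisms of aggregates, and of natural maps
$$\mu_{ab}:Y(c)\fdr Y(c/ab),$$
defined whenever the single edge $\{a,b\}$ is a forest on $c$. We require that $\mu_{ba}=-\mu_{ab}$, and that $\mu_{ab}$ and $\mu_{a'b'}$ commute when the two edges form a forest. Our first example is $X_g(c)=V_g^{\t H(c)}$, where $\mu_{ab}$ applies $\omega$ to the factors $a$ and $b$.

Let $\det(c)$ be the top exterior power of the free abelian group on the vertices of $c$, placed in degree $j$ if there are $j$ vertices. We form the complex of presheaves
$$B(Y)=\bigoplus_c\big(Y(c)\t\det(c)\t y_c\big)_{\Aut(c)}.$$
Its differential $\partial$ is a sum over the edges $\{a,b\}$ which are forests on $c$. If $a$ is at the vertex $u$ and $b$ is at the vertex $v$, the corresponding term is the tensor product of $\mu_{ab}$, of the map $y_c\fdr y_{c/ab}$, and of
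$$u\wedge v\wedge v_3\wedge\dots\wedge v_j\mapsto[uv]\wedge v_3\wedge\dots\wedge v_j,$$
where $[uv]$ is the merged vertex. This term is unchanged when $a$ and $b$ are exchanged. Two such maps on determinants anticommute, hence $\partial^2=0$. By construction, $B(X_g)$ is the Chevalley--Eilenberg complex of $\uu_g$.

Let $E(c)$ be the complex spanned in degree $t$ by the tuples $(<_0,\dots,<_t)$ of linear orders on $H(c)$, with the alternating sum of deletions as differential. It is a free resolution of $\ZZ$ over $\Aut(c)$. Restriction of orders makes $E$ a functor on $\FF$. We put
$$R(Y)=B(Y)\t_\FF(\Phi\t E)=\bigoplus_c\big(Y(c)\t\det(c)\t\Phi(c)\t E(c)\big)_{\Aut(c)}.$$
On aggregates with $j$ vertices, the differential is $d=\partial+(-1)^j\delta$, where $\delta$ is the differential of $\Phi(c)\t E(c)$. These aggregates only contribute in degrees $\geq j$. The complex $R(Y)$ splits according to the weight and to the number of white vertices. The functor $R$ is exact, since $E(c)$ is free.

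\begin{sublemm}\label{derived}
We have a natural equivalence $R(Y)\simeq B(Y)\t^{\mathbb L}_\FF\Phi$.
\end{sublemm}

\begin{proof}
In the derived product, we can replace $\Phi$ by $\Phi\t E$. We filter $B(Y)$ by the number of vertices. The summand indexed by $c$ is an object of homotopy orbits, as $\Aut(c)$ acts freely on $y_c$. Its derived product with $\Phi\t E$ is therefore $(Y(c)\t\det(c)\t\Phi(c)\t E(c))_{h\Aut(c)}$. These homotopy orbits are ordinary orbits, as $E(c)$ is free. So the map from the derived product to the ordinary product is an equivalence on each layer.
\end{proof}

The functor $C^\Gamma$ commutes with $-\t^{\mathbb L}_\FF\Phi$. Hence Lemmas \ref{twisted} and \ref{derived} give:

\begin{prop}\label{explicit}
We have $C^\Gamma\big(\h^\Gamma_g(\PP)\ltimes M^\Gamma(V_g)\big)\simeq R(X_g)$. \qed
\end{prop}

\subsection{The filtration by traces}
We fix $g\leq\infty$ and we write $V=V_g$ and $X=X_g$. For a graph $\sigma$ on $c$, let $S_\sigma$ be its set of legs. Let $\ori(\sigma)$ be the infinite cyclic group generated by the choices of a direction on every edge, where reversing one edge changes the sign. Applying $\omega$ along the edges gives a map
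$$\kappa_\sigma:V^{\t H(c)}\fdr\ori(\sigma)\t V^{\t S_\sigma}.$$
For a finite set $S$, let $T(S)\subset V^{\t S}$ be the group of traceless tensors, that is the common kernel of the contractions of two factors.

For $m\geq0$, we define a skew system of graphs with $m$ legs by
$$Y^m(c)=\bigoplus_{|S_\sigma|=m}\ori(\sigma)\t T(S_\sigma).$$
The map $\mu_{ab}$ vanishes on the summand of $\sigma$ unless $\{a,b\}$ is an edge of $\sigma$. In that case, it directs this edge from $a$ to $b$ and collapses it.

Let $F^m(c)\subset X(c)$ be the common kernel of the maps $\kappa_\sigma$ such that $|S_\sigma|<m$. We have $F^0=X$, and $F^m(c)=0$ for $m>|H(c)|$. For a graph $\sigma$ on $c/ab$, the composite $\kappa_\sigma\mu_{ab}$ is the contraction along $\sigma\cup\{\{a,b\}\}$, a graph with the same legs. Hence $F^m$ is a subsystem of $X$. If $x\in F^m(c)$ and $\sigma$ has $m$ legs, then $\kappa_\sigma(x)$ is traceless. So the maps $\kappa_\sigma$ define an injective morphism of skew systems
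$$\rho^m:\gr^m=F^m/F^{m+1}\fdr Y^m.$$

\begin{sublemm}\label{traces}
The map $\rho^m$ is bijective on every aggregate $c$ such that $g\geq2|H(c)|-3$.
\end{sublemm}

\begin{proof}
The case $g=\infty$ follows from the finite case by passing to the union. Let $H(c)=\{1,\dots,h\}$, and let $x_i,y_i$ be symplectic coordinates on $V$, indexed by $3\leq i\leq g+2$. For $S\subset H(c)$, the dual of $V^{\t S}$ has a basis of monomials containing one variable $x_{a,i}$ or $y_{a,i}$ for each $a\in S$. For $a<b$, the contraction of the factors $a$ and $b$ is dual to the multiplication by
$$\omega_{ab}=\sum_i(x_{a,i}\,y_{b,i}-y_{a,i}\,x_{b,i}).$$

We give to $x_{a,i}$ the cost $(i-2a)^2+a$ and to $y_{a,i}$ the cost $(i-2a)^2$. The cost of a monomial is the sum of the costs of its variables. We have
$$(i-2a)^2+(i-2b)^2=2(i-a-b)^2+2(b-a)^2.$$
Hence $\omega_{ab}$ has a unique monomial of least cost, namely $\ell_{ab}=x_{a,a+b}\,y_{b,a+b}$. The index $a+b$ is available, because $3\leq a+b\leq2h-1\leq g+2$.

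Call a monomial reduced if no $\ell_{ab}$ divides it. Each variable occurs in at most one of the $\ell_{ab}$. Therefore every monomial on $S$ is uniquely a product $\ell_\tau u$, where $\tau$ is a set of disjoint pairs in $S$, $\ell_\tau$ is the product of the corresponding $\ell_{ab}$, and $u$ is a reduced monomial on the remaining elements. Define $\omega_\tau$ in the same way. Then $\omega_\tau u$ is the sum of $\ell_\tau u$ and of monomials of higher cost. So the elements $\omega_\tau u$ form a basis of the dual of $V^{\t S}$ over $\ZZ$.

The product of a basis element $\omega_\tau u$ by $\omega_\sigma$, for $\sigma$ disjoint from $S$, is the basis element $\omega_{\sigma\cup\tau}u$. We deduce two facts. First, $T(S)$ is the annihilator of the basis elements with $\tau\neq\emptyset$, so a traceless tensor is determined by its values on reduced monomials. Second, $F^m(c)$ is the annihilator of the basis elements $\omega_\tau u$ on $H(c)$ such that $\tau$ has fewer than $m$ legs.

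Now let $\sigma$ be a graph with $m$ legs and let $z\in T(S_\sigma)$. We define $x\in X(c)$ by $\langle\omega_\sigma u,x\rangle=\langle u,z\rangle$ for $u$ reduced, and by the value $0$ on all other basis elements. The second fact gives $x\in F^m(c)$. The first one gives $\kappa_\sigma(x)=z$, with the edges directed increasingly, and $\kappa_\tau(x)=0$ for the other graphs $\tau$ with $m$ legs. Thus $\rho^m$ is surjective.
\end{proof}

\subsection{Graphs with legs}
The next lemma replaces complete reducibility. It is the only step of this section that uses the unit of $\PP$.

\begin{sublemm}\label{legs}
The complex $R(Y^m)$ is acyclic for $m\geq1$.
\end{sublemm}

\begin{proof}
Let $\tilde Y^m(c)$ be the sum of the groups $\ori(\sigma)$ over the graphs $\sigma$ on $c$ with legs numbered from $1$ to $m$. We have
$$R(Y^m)=\big(R(\tilde Y^m)\t T(\{1,\dots,m\})\big)_{\Sigma_m}.$$
The group $\Aut(c)\times\Sigma_m$ acts freely on the pairs formed by a numbered graph and a tuple of orders. Hence $R(\tilde Y^m)$ is free over $\Sigma_m$, and the orbits above are homotopy orbits. As $T(\{1,\dots,m\})$ is free abelian, it is enough to prove that $R(\tilde Y^m)$ is acyclic. For this we may forget the action of $\Sigma_m$.

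Consider a generator, with vertices ordered as $v_1\wedge\dots\wedge v_j$. Let $\ell$ be its first leg, and let $u$ be the vertex of $\ell$. We define its image under an operator $\eta$ of degree $1$ as follows:
\begin{itemize}
\item a new half-edge $a$ takes the place of $\ell$ at the vertex $u$;
\item we add a black vertex $z$, decorated by the unit, whose half-edges are $\ell$ and a new half-edge $b$;
\item we add an edge directed from $b$ to $a$, and we order the vertices as $z\wedge v_1\wedge\dots\wedge v_j$;
\item we extend each linear order by putting $b<a$ after all the old half-edges.
\end{itemize}
This construction is natural for isomorphisms of numbered graphs, so $\eta$ is well defined on $R(\tilde Y^m)$.

Collapsing the new edge gives back the initial generator, with its decorations, its orders and its sign. Collapsing an old edge commutes with $\eta$ up to the sign $-1$, which comes from exchanging $z$ with the merged vertex. Finally, $\eta$ commutes with $\delta$ and increases $j$ by one. Hence $d\eta+\eta d=\mathrm{id}$.
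\end{proof}

\subsection{Graphs without legs}
Let $Y^0_{conn}\subset Y^0$ be the subsystem spanned by the non-empty connected graphs. For a graph $\Theta=(c,\sigma)$, we put $\ori(\Theta)=\det(c)\t\ori(\sigma)$, $\Phi(\Theta)=\Phi(c)$ and $E(\Theta)=E(c)$. Then
$$R(Y^0_{conn})=\bigoplus_\Theta\big(\ori(\Theta)\t\Phi(\Theta)\t E(\Theta)\big)_{\Aut(\Theta)},$$
where $\Theta$ runs over the connected graphs without legs, and $\partial$ collapses the edges. This is Kontsevich's graph complex, with homotopy orbits in place of orbits. We write $\GG(\PP)$ for its summand without white vertex, and $\GG(\PP;M)[1]$ for its summand with one white vertex.

\begin{sublemm}\label{sym}
We have $R(Y^0)\simeq\Sym^hR(Y^0_{conn})$.
\end{sublemm}

\begin{proof}
The value of $B(Y^0)$ at $c$ is the sum of the groups $\ori(\sigma\smallsetminus f)\t\det(c/f)$, over the graphs $\sigma$ on $c$ without legs and the forests $f\subset\sigma$. We decompose $\sigma$ into connected components. The orientation is the graded tensor product of the orientations of the components, and $\partial$ acts as a derivation. Hence $B(Y^0)$ is the symmetric algebra on $B(Y^0_{conn})$ in complexes of presheaves. As $B(Y^0_{conn})(\emptyset)=0$, this symmetric algebra is $\Sym^hB(Y^0_{conn})$. We now apply the symmetric monoidal functor $-\t^{\mathbb L}_\FF\Phi$ and Lemma \ref{derived}.
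\end{proof}

The complete contractions of tensors define a morphism $X_g\fdr\gr^0\fdr Y^0$. We can now state our main result.

\begin{theo}\label{main}
Let $\PP$ be a cyclic operad over any commutative ring, and let $M$ be a right $\PP$-module with $M(0)=0$. The complete contractions induce a natural morphism
$$C^\Gamma\big(\h^\Gamma_g(\PP)\ltimes M^\Gamma(V_g)\big)\fdr\Sym^hR(Y^0_{conn}),$$
which preserves the weight and the number of white vertices. In weight $w$, it induces an isomorphism on $H_i$ when $g\geq2w+4i+1$. It is a quasi-isomorphism for $g=\infty$.
\end{theo}

\begin{proof}
By Proposition \ref{explicit} and Lemma \ref{sym}, we have to study the map $R(X_g)\fdr R(Y^0)$. We work in weight $w$ and we put $N=i+1$.

An aggregate with at most $N$ vertices has at most $w+2N$ half-edges, and $g\geq2(w+2N)-3$. By Lemma \ref{traces}, the injection $R(\gr^m)\fdr R(Y^m)$ is thus bijective in degrees $\leq N$. So it induces an isomorphism on $H_k$ for $k\leq i$, and a surjection for $k=N$.

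For $m\geq1$, Lemma \ref{legs} then gives $H_k(R(\gr^m))=0$ for $k\leq i$. Moreover, $R(F^m)$ vanishes in degrees $\leq N$ when $m>w+2N$. By descending induction on $m$, we get $H_k(R(F^1))=0$ for $k\leq i$. The exact sequence
$$0\fdr R(F^1)\fdr R(X_g)\fdr R(\gr^0)\fdr0$$
shows that $H_i(R(X_g))\cong H_i(R(\gr^0))$, and this last group is $H_i(R(Y^0))$.
\end{proof}

Taking the components with no white vertex and with one white vertex, we get:

\begin{coro}\label{stable}
We have natural equivalences
\begin{align*}
C^\Gamma(\h^\Gamma_\infty(\PP))&\simeq\Sym^h\GG(\PP),\\
C^\Gamma(\h^\Gamma_\infty(\PP);M^\Gamma(V_\infty))&\simeq C^\Gamma(\h^\Gamma_\infty(\PP))\t\GG(\PP;M).
\end{align*}
\end{coro}

\vspace{1cm}

\section{Automorphisms of free groups and mapping class groups}
From now on, $\PP$ is one of the operads $\Lie$ and $\Ass$, so that $\PP((2))=\KK$. We take for $M$ the module $\mathsf I$, equal to $\KK$ in arity $1$ and to $0$ elsewhere. Then $M^\Gamma(V_\infty)$ is the standard representation $V=\KK\t V_\infty$, and only univalent white vertices occur. We first remove the bivalent vertices from the graph complexes. Then we identify what remains with cochains on spaces of graphs.

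\subsection{Bivalent vertices}
Call a vertex \emph{essential} if it is white or at least trivalent. The connected graphs without essential vertex are the polygons. They span the weight $0$ summand $\Pi$ of $\GG(\PP)$, which does not depend on $\PP$. Call a graph \emph{reduced} if all its vertices are essential. The reduced graphs span subcomplexes $\GG_{red}(\PP)$ and $\GG_{red}(\PP;\mathsf I)$.

\begin{sublemm}\label{bivalent}
The inclusions $\Pi\oplus\GG_{red}(\PP)\fdr\GG(\PP)$ and $\GG_{red}(\PP;\mathsf I)\fdr\GG(\PP;\mathsf I)$ are quasi-isomorphisms.
\end{sublemm}

\begin{proof}
A connected graph which is not a polygon comes from a unique reduced graph $\Theta$, by inserting $i_e\geq0$ bivalent vertices in each edge $e$. We denote it by $\Theta_{\underline i}$. We filter our complexes by the number of essential vertices. This filtration is finite in each weight. The associated graded complex is the sum over $\Theta$ of the complexes
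$$\Big(\bigoplus_{\underline i}\ori(\Theta_{\underline i})\t\Phi(\Theta)\t E(\Theta_{\underline i})\Big)_{\Aut(\Theta)}.$$
The complex in parentheses is free over $\Aut(\Theta)$, and so is its subcomplex $\underline i=0$. It is therefore enough to compare them before taking orbits, and we can then replace $E$ by $\ZZ$.

We obtain $\ori(\Theta)\t\Phi(\Theta)\t\bigotimes_eN_e$, where $N_e$ is $\ZZ$ in each degree $i\geq0$. For $i\geq1$, the differential of $N_e$ collapses the $i+1$ pieces of $e$ in turn, and two consecutive pieces give opposite signs. So this differential is $0$ for $i$ odd and bijective for $i$ even. The homology of $N_e$ is $\ZZ$ in degree $0$, which proves the lemma.
\end{proof}

In $\GG_{red}(\PP;\mathsf I)$, we put the white vertex first, and we regard its edge, directed away from it, as a \emph{tail}. Collapsing the tail gives $0$. The degree of $\ori(\Theta)$ is now the number of black vertices. We put $\varepsilon=1$ for graphs with a tail and $\varepsilon=0$ otherwise.

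\subsection{Four families of groups}\label{families}
The module $\Ass((S))$ is spanned by the cyclic orders on $S$, so a graph decorated by $\Ass$ is a ribbon graph. Our reduced complexes split according to the rank $n$ of the fundamental group of the graph and, for ribbon graphs, according to the topological type of the thickened surface. Each summand corresponds to a group $G$ in the following table, and we denote it by $\GG_G$.
$$\begin{array}{c|c|c|c}
\PP&\varepsilon&G&n\\ \hline
\Lie&0&\Out(F_n)&n\geq2\\
\Lie&1&\Aut(F_n)&n\geq1\\
\Ass&0&\Mod_\gamma^s\ \ (s\geq1)&n=2\gamma+s-1\geq2\\
\Ass&1&\Mod_{\gamma,1}^s\ \ (s\geq0)&n=2\gamma+s\geq1
\end{array}$$
The last two lines are the mapping class groups of an oriented surface of genus $\gamma$ with $s$ punctures, which may be permuted. In the last line, the surface also has one boundary component, which is fixed pointwise.

A marking of a graph is an identification, up to homotopy, with a fixed rose (based if $\varepsilon=1$) or with the fixed surface. We use the following known results.
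\begin{enumerate}
\item Marked reduced graphs have no non-trivial automorphisms. The group $G$ acts transitively on the markings of a graph $\Theta$, with stabilizer $\Aut(\Theta)$. In the last line of the table, these stabilizers are trivial.
\item The poset of marked reduced graphs, ordered by collapsing forests which avoid the tail, has a contractible and locally finite realization $\SS$, with finitely many orbits of cells. See \cite{CuV} for $\Out(F_n)$, \cite{HV} for $\Aut(F_n)$, and \cite{Har}, \cite{God}, \cite{Cos} for surfaces.
\item In the first three lines, $G$ is a virtual duality group of some dimension $\nu$. Thus $H^*_c(\SS;\ZZ)=H^*(G;\ZZ G)$ is a torsion-free module $D$ concentrated in degree $\nu$, called the dualizing module. We have $\nu=2n-3$ for $\Out(F_n)$ by \cite{BF}, and hence $\nu=2n-2$ for $\Aut(F_n)$. For $\Mod_\gamma^s$, we have $\nu=4\gamma-4+s$ if $\gamma\geq1$ and $\nu=s-3$ if $\gamma=0$, and $D$ is the Steinberg module, by \cite{Har}.
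\end{enumerate}

Consider the complex of $G$-modules
$$\WW(\PP)=\bigoplus_{\Theta\text{ marked}}\ori(\Theta)\t\bigotimes_{v\text{ black}}\PP((H_v)),$$
whose differential collapses edges. In the associative cases, we only keep the summand of $\PP((H_v))$ given by the cyclic order at $v$. If we insert the factors $E(\Theta)$ in this sum, then by (1) we get a free resolution of $\WW(\PP)$ over $\KK G$, whose complex of orbits is $\GG_G$. Thus
$$\GG_G\simeq\WW(\PP)_{hG}.$$

\subsection{Forested graphs}
For a finite set $S$, let $\Det(S)$ be the top exterior power of $\ZZ^S$, placed in degree $|S|$. For $|S|\geq3$, consider the trees with set of legs $S$ and with vertices at least trivalent. In the associative cases, all trees are planar. Let $W(S)$ be the sum, over these trees, of the top exterior power on the inner edges, placed in degree $-k$ if there are $k$ inner edges. Its differential inserts an edge in all possible ways, and writes this edge first.

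Grafting two trees along legs $a$ and $b$, with the new edge written first, is an operation of degree $-1$ on $W$. Together with the deletion of $a\wedge b$ from the determinants, it makes
$$\LL((S))=W(S)\t\Det(S)[-3]$$
a dg cyclic operad without unit. This is the cobar construction of $\Com$, or of $\Ass$ in the planar case (cf.\ \cite{GK}). Its elements of degree $0$ are the trivalent trees, oriented by cyclic orders at their vertices. Its boundaries in degree $0$ are the Jacobi relations, or the associativity relations (cf.\ \cite[Sections 3 and 4]{CV}). Since $\Com$ and $\Ass$ are Koszul over $\ZZ$ (cf.\ \cite{Fr}), the projection $\KK\t\LL\fdr\PP$ is a quasi-isomorphism on every component with $|S|\geq3$.

\begin{sublemm}\label{spine}
The complex $\WW(\PP)$ is equivariantly quasi-isomorphic to $C^*_c(\SS;\KK)[2n-2+\varepsilon]$, where the cellular cochains of degree $i$ are placed in degree $-i$.
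\end{sublemm}

\begin{proof}
Filtering by the number of vertices, we see that $\KK\t\WW(\LL)\fdr\WW(\PP)$ is a quasi-isomorphism. We identify $\WW(\LL)$ with cochains.

The space $\SS$ is a cube complex (cf.\ \cite{CV}). It has one cube for each marked graph $\Theta'$ and each forest $f$ in $\Theta'$ which avoids the tail. This cube is oriented by an order on $f$. Its faces are obtained by collapsing an edge of $f$, or by removing this edge from $f$. The coboundary of $C^*_c(\SS;\ZZ)$ is therefore a difference $\delta_1-\delta_2$. The operator $\delta_1$ splits a vertex and adds the new edge to $f$. The operator $\delta_2$ adds an existing edge to $f$.

We sort the cubes according to the marked graph $\Theta=\Theta'/f$. By (1), giving $(\Theta',f)$ amounts to giving a tree at each black vertex of $\Theta$. Hence
$$C^*_c(\SS;\ZZ)=\bigoplus_{\Theta\text{ marked}}\ \bigotimes_vW(H_v).$$
In this description, $\delta_1$ is the differential of $W$, and $\delta_2$ collapses an edge of $\Theta$ and grafts the trees at its two ends.

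Suppose that $\Theta$ has $j$ black vertices and a set $\sigma$ of $e$ edges other than the tail, so that $e-j=n-1$. Grouping the half-edges by edges gives $\bigotimes_v\Det(H_v)\cong\ori(\sigma)[2e+\varepsilon]$. As the square of $\ori(\sigma)$ is canonically trivial, we get
$$\ori(\Theta)\t\bigotimes_v\LL((H_v))\cong\ori(\sigma)\t\bigotimes_v\LL((H_v))[1]\cong\Big(\bigotimes_vW(H_v)\Big)[2e-2j+\varepsilon].$$
By the definition of the compositions of $\LL$, the differential of $\WW(\LL)$ becomes $\delta_1\pm\delta_2$, up to a global sign. The sign of $\delta_2$ can be changed by multiplying the summand of $\Theta$ by $(-1)^j$. Thus $\WW(\LL)\cong C^*_c(\SS;\ZZ)[2n-2+\varepsilon]$.
\end{proof}

\begin{prop}\label{groups}
In the first three lines of the table, we have
$$\GG_G\simeq C_*(G;D\t\KK)[2n-2+\varepsilon-\nu].$$
In all four lines, if the orders of the groups $\Aut(\Theta)$ are invertible in $\KK$, then
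$$\GG_G\simeq C^*(G;\KK)[2n-2+\varepsilon].$$
\end{prop}

\begin{proof}
By Lemma \ref{spine}, we have $\GG_G\simeq C^*_c(\SS;\KK)_{hG}[2n-2+\varepsilon]$. The first assertion follows from (3), which gives $C^*_c(\SS;\KK)\simeq(D\t\KK)[-\nu]$. Under the second hypothesis, $C^*_c(\SS;\KK)$ is a bounded complex of projective $\KK G$-modules. Summing over $G$ identifies its orbits with the invariant cochains on $\SS$. These compute $H^*(G;\KK)$, because the chains of $\SS$ form a projective resolution of $\KK$.
\end{proof}

Combining Corollary \ref{stable}, Lemma \ref{bivalent} and Proposition \ref{groups}, we obtain the two following theorems.

\begin{theo}\label{closed}
Over any commutative ring $\KK$, we have
\begin{align*}
C^\Gamma(\h^\Gamma_\infty(\Lie))&\simeq\Sym^h\Big(\Pi\oplus\bigoplus_{n\geq2}C_*(\Out(F_n);D\t\KK)[1]\Big),\\
C^\Gamma(\h^\Gamma_\infty(\Ass))&\simeq\Sym^h\Big(\Pi\oplus\bigoplus_{s\geq1,\ 2\gamma+s\geq3}C_*(\Mod_\gamma^s;D\t\KK)[s']\Big),
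\end{align*}
where $s'=s$ if $\gamma\geq1$ and $s'=s-1$ if $\gamma=0$. The summand attached to graphs of rank $n$ has weight $2n-2$.
\end{theo}

\begin{theo}\label{bordered}
Over any commutative ring $\KK$, we have
\begin{align*}
C^\Gamma(\h^\Gamma_\infty(\Lie);V)&\simeq C^\Gamma(\h^\Gamma_\infty(\Lie))\t\bigoplus_{n\geq1}C_*(\Aut(F_n);D\t\KK)[1],\\
C^\Gamma(\h^\Gamma_\infty(\Ass);V)&\simeq C^\Gamma(\h^\Gamma_\infty(\Ass))\t\bigoplus_{2\gamma+s\geq1}C^*(\Mod_{\gamma,1}^s;\KK)[4\gamma+2s-1].
\end{align*}
In particular, $H^i(\Mod_{\gamma,1}^s;\KK)$ is a direct summand of the homology of $C^\Gamma(\h^\Gamma_\infty(\Ass);V)$ in degree $4\gamma+2s-1-i$.
\end{theo}

\subsection{Remark}
For a virtual duality group, homology with coefficients in $D$ is related to cohomology by the Farrell cohomology $\widehat H^*$ (cf.\ \cite[Section X.3]{Br}). In the first three lines of the table, putting $q=2n-2+\varepsilon$, we get a long exact sequence
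$$\cdots\fdr H_k(\GG_G)\fdr H^{q-k}(G;\KK)\fdr\widehat H^{q-k}(G;\KK)\fdr H_{k-1}(\GG_G)\fdr\cdots.$$
The first map is the isomorphism of Kontsevich when $\KK=\mathbb Q$. For $k>q$, the sequence gives $H_k(\GG_G)\cong\widehat H^{q-1-k}(G;\KK)$. Thus $\Gamma$-homology also contains the Farrell cohomology of these groups in all degrees less than $-1$.

\vspace{0.5cm}
We finally return to the ordinary Lie algebras $\h_\infty(\PP)$. The bound on $p$ below does not involve the rank of $V$.

\begin{coro}\label{modp}
Let $\KK$ be a field of characteristic $p>\max(k,w+2)$. In degree $k$ and weight $w$, the Chevalley--Eilenberg homology of $\h_\infty(\Lie)$ agrees with the free graded commutative algebra generated by
\begin{itemize}
\item one class of weight $0$ in each of the degrees $3,7,11,\dots$;
\item the spaces $H^{2n-2-i}(\Out(F_n);\KK)$, for $n\geq2$, in degree $i$ and weight $2n-2$.
\end{itemize}
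The same holds for $\h_\infty(\Ass)$, with the groups $\Mod_\gamma^s$ and $n=2\gamma+s-1\geq2$.
\end{coro}

\begin{proof}
We only consider black vertices. The augmentation $E\fdr\ZZ$ maps $R(X_\infty)$ onto the Chevalley--Eilenberg complex of $\h_\infty(\PP)$. An aggregate $c$ of weight $w$ has valences at most $w+2$. If it has $j\leq k$ vertices, then the order of $\Aut(c)$ is prime to $p$, so our map is a quasi-isomorphism on the summand of $c$. If $j>k$, then the kernel on this summand has homology only in degrees $>j$. Hence our map is an isomorphism on $H_k$.

We now use Corollary \ref{stable} and Lemma \ref{bivalent}. As $\GG(\PP)$ lies in positive degrees and $k<p$, the homology of $\Sym^h\GG(\PP)$ in degree $k$ is that of the free graded commutative algebra on $H_*(\GG(\PP))$. A reduced graph of weight at most $w$ has at most $w$ vertices, of valence at most $w+2$. So the second part of Proposition \ref{groups} applies to the summands $\GG_G$ which occur.

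For $\Pi$, the argument of the first paragraph lets us replace homotopy orbits by orbits in degrees $\leq k$. The rotation of a $j$-gon acts on its orientation by $(-1)^{j-1}$. For $j$ odd, a reflection acts by $(-1)^{(j+1)/2}$. So the orbits are non-zero exactly when $j\equiv3$ modulo $4$.
\end{proof}

\subsection{Examples}\label{examples}
\begin{enumerate}
\item For $\gamma=0$, the group $\Mod_{0,1}^s$ is the braid group on $s$ strands. Its integral cohomology in degree $i$ is thus a summand of $H_{2s-1-i}(C^\Gamma(\h^\Gamma_\infty(\Ass);V))$. For $\gamma=2$ and $s=0$, we have $H_1(\Mod_{2,1}^0;\ZZ)=\ZZ/10$ (cf.\ \cite{God}). This gives a summand $\ZZ/10$ of $H^2(\Mod_{2,1}^0;\ZZ)$, and hence of $H_5(C^\Gamma(\h^\Gamma_\infty(\Ass);V))$.

\item Kontsevich's statement fails for Chevalley--Eilenberg homology over a field of odd characteristic $p$. Let $e_i,f_i$ be a symplectic basis of $V$. The weight $0$ part of $\h_\infty(\PP)$ is the space of quadratic polynomials in these vectors, with the Poisson bracket. Consider the chain
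$$z=e_1e_2\wedge\bigwedge_{i=3}^{p+1}(e_1e_i\wedge f_ie_2).$$
The only non-zero brackets between its factors are $[e_1e_i,f_ie_2]=e_1e_2$, so $z$ is a cycle. Let $\xi$ be the linear form which gives the coefficient of $e_1e_2$. The cochain $\xi\wedge(d\xi)^{p-1}$ is a cocycle, since $(d\xi)^p=0$, and its value on $z$ is $\pm(p-1)!\neq0$.

Changing the indices $1$ and $2$, we get non-zero classes of infinitely many different weights for the diagonal torus. So Chevalley--Eilenberg homology is infinite-dimensional in degree $2p-1$ and weight $0$. By contrast, there are finitely many graphs with a given weight and a given number of vertices. Hence, by Corollary \ref{stable}, the $\Gamma$-homology of $\h^\Gamma_\infty(\PP)$ is finite-dimensional in each degree and weight.
\end{enumerate}

\vspace{1cm}

\end{document}
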